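\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{{\rm e}}
\newcommand{\xn}{|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gaussian moments and blowup]{Gaussian moments and local criteria for blowup\\
in two-dimensional chemotaxis models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local blowup criteria of Biler, Cie\'slak, Karch and
Zienkiewicz for the planar Keller--Segel system with classical or fractional diffusion,
with or without consumption of the chemical. All the criteria follow, with explicit
constants, from one differential inequality for a Gaussian moment of the solution.
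Their theorem on global-in-time solutions for large consumption rates is also reproved,
by a single fixed point argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the parabolic-elliptic Keller--Segel system
\begin{align}
u_t+(-\Delta)^{\alpha/2}u+\nabla\cdot(u\nabla v)&=0, && x\in\R^2,\ t>0,\label{equ}\\
\Delta v-\gamma v+u&=0, && x\in\R^2,\ t>0,\label{eqv}\\
u(x,0)&=u_0(x).\label{ini}
\end{align}
Cells of density $u$ undergo a diffusion of order $\alpha\in(0,2]$ and drift along the
gradient of a chemical $v$, which they produce and which is consumed at a rate
$\gamma\ge0$. We write $M=\int u_0\dd x$ for the total mass.

Biler, Cie\'slak, Karch and Zienkiewicz \cite{BCKZ} found sufficient conditions for
blowup which involve only the masses of $u_0$ inside and outside a ball. They also showed
that a large $\gamma$ prevents blowup when $\alpha=2$. Our main purpose is a simpler proof
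of the first result (Theorem \ref{blow}). A short, independent proof of the second one
(Theorem \ref{ex}) is added at the end.

Criteria based on global moments are due to Kozono and Sugiyama \cite{KS} and Calvez and
Corrias \cite{CC} for $\gamma>0$, and can be found in \cite{BK} for $\alpha<2$. The former
were sharpened by Maheux and Pierfelice \cite{MP}. Truncated moments were used in
\cite{N,KO}, and then in \cite{BCKZ,BKZ,BKZ2}. The proof in \cite{BCKZ} takes a compactly
supported weight, finds a small ball on which it is strictly concave, and estimates the
interaction term separately on several regions of $\R^2\times\R^2$.

We take a Gaussian weight instead. For $\alpha=2$, $\gamma=0$ this idea belongs to Wei
\cite{W} (see also \cite{Ma}, and \cite{BZ} for radial solutions). Inequality \eqref{Q}
below is a crude variant of the pointwise estimate behind Wei's monotonicity formula, so
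our proof of case (i) of Theorem \ref{blow} is close to his. What we add is the observation
that the same moment settles the other two cases. Jensen's inequality shows that it controls
the second moment of the weighted density. Both the weight and the interaction kernel are
Fourier transforms of probability densities, which takes care of the fractional diffusion
and of the consumption, respectively. No decomposition of the domain of integration, no
singular integral and no asymptotics of Bessel functions are needed.

\section{Statement of results}

The constants in the blowup criteria are expressed through the decreasing function
\[
h(s)=1-\frac{s}{\sqrt{s^2+2}}\in(0,1],\qquad s\ge0,
\]
which satisfies $h(s)>\E^{-s}$ for $s>0$, see \eqref{h}. The following is
\cite[Theorem 2.1]{BCKZ}, with values supplied for $C$ and $\nu$.

\begin{theorem}\label{blow}
Let $u\in\mathcal C([0,T);L^1(\R^2))$ be a nonnegative classical solution of
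\eqref{equ}--\eqref{ini}. Given $x_0\in\R^2$ and $R>0$, put
$m=\int_{\{|x-x_0|<R\}}u_0\dd x$. Then $T<\infty$ in each of the following cases.

\noindent{\rm (i)} $\alpha=2$, $\gamma=0$ and $M>8\pi$.

\noindent{\rm (ii)} $\alpha=2$, $\gamma>0$, and for some $x_0$ and $R$
\[
\E^{-\sqrt\gamma R}\,m>8\pi\quad\text{and}\quad M-m<\nu,
\qquad\text{where } \nu=\big(h(\sqrt\gamma R)-\E^{-\sqrt\gamma R}\big)^2.
\]

\noindent{\rm (iii)} $\alpha\in(0,2)$, $\gamma\ge0$, and for some $x_0$ and $R$
\[
R^{\alpha-2}m>C\quad\text{and}\quad M-m<\nu,
\qquad\text{where } C=\frac{96\pi}{h(\sqrt\gamma R)^2},\quad \nu=\pi R^{2-\alpha}.
\]
\end{theorem}

\begin{remark}
The constants are not written out in \cite{BCKZ}. Those produced by the proof there depend
on $\gamma$ and $R$, as ours do. That proof also asks a truncated moment of $u_0$ to be
close to $M$, which restricts the distribution of $u_0$ inside the ball. Here only the
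numbers $m$ and $M$ are used. For $\gamma=0$, the proof of (iii) needs no more than the
scale invariant conditions $R^{\alpha-2}m>96\pi$ and $M-m\le m/96$. We do not address the
question, raised in \cite{BCKZ}, whether the bound on $M-m$ can be dropped.
\end{remark}

\begin{remark}
Some dependence of $C$ on $\sqrt\gamma R$ is unavoidable. Let $\alpha<2$, $\gamma>0$, and
let $K_\gamma$ be the kernel of $(-\Delta+\gamma)^{-1}$. At a point $x$ of spatial maximum
of a smooth solution,
\[
u_t(x)=-\int\big(u(x)-u(y)\big)
\Big(\frac{c_\alpha}{|x-y|^{2+\alpha}}-\gamma u(x)K_\gamma(x-y)\Big)\dd y,
\]
with $c_\alpha>0$. This is nonpositive if $u(x)\le c\gamma^{\alpha/2}$ for a small
$c=c(\alpha)$. So the supremum does not grow for data below that level, although for such
data one can have $M=m$ and $R^{\alpha-2}m$ of order $(\sqrt\gamma R)^\alpha$.
\end{remark}

The second theorem of \cite{BCKZ} goes in the opposite direction. It requires no sign
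condition.

\begin{theorem}\label{ex}
Let $\alpha=2$ and $u_0\in L^1(\R^2)$. If $\gamma\ge\gamma(u_0)$ is large enough, then
\eqref{equ}--\eqref{ini} has a mild solution $u\in\mathcal C([0,\infty);L^1(\R^2))$. It is
classical for $t>0$, and
\begin{equation}\label{decay}
\sup_{t>0}t^{1-1/p}\|u(t)\|_p<\infty\qquad\text{for every }p\in[1,\infty).
\end{equation}
\end{theorem}

\section{Notation and preliminaries}

All integrals without limits are over $\R^2$, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$.
We shall use the formula
\begin{equation}\label{gauss}
\E^{-|x|^2/L^2}=\int\cos(x\cdot\xi)\,q_L(\xi)\dd\xi,\qquad
q_L(\xi)=\frac{L^2}{4\pi}\E^{-L^2|\xi|^2/4},
\end{equation}
in which $q_L$ is a probability density with second moment $4/L^2$.

As usual, \eqref{eqv} means that $\nabla v=\nabla K_\gamma*u$, where
\begin{equation}\label{K}
\nabla K_\gamma(x)=-\frac{x}{2\pi|x|^2}\,g(x),\qquad
g(x)=\int_0^\infty\E^{-\tau-\gamma|x|^2/(4\tau)}\dd\tau\in(0,1].
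\end{equation}
For $\gamma=0$ this is the Newtonian field. For $\gamma>0$ it follows by differentiating
$K_\gamma(x)=\int_0^\infty(4\pi t)^{-1}\E^{-\gamma t-|x|^2/(4t)}\dd t$ and putting
$\tau=|x|^2/(4t)$. Inserting \eqref{gauss} with $L^2=4\tau/\gamma$ into \eqref{K}, we get
\begin{equation}\label{g}
g(x)=\int\cos(x\cdot\xi)\,\frac{\gamma\dd\xi}{\pi(\gamma+|\xi|^2)^2},\qquad\gamma>0.
\end{equation}

For $u$ as in Theorem \ref{blow} and $\varphi\in\mathcal C_c^\infty(\R^2)$, integration by
parts and the standard symmetrization in $x$ and $y$ (cf.~\cite{SS}) give
\begin{equation}\label{weak}
\begin{split}
\frac{\rm d}{{\rm d}t}\int\varphi u\dd x={}&-\int u\,(-\Delta)^{\alpha/2}\varphi\dd x\\
&-\frac1{4\pi}\iint g(x-y)
\frac{(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^2}\,u(x)u(y)\dd x\dd y.
\end{split}
\end{equation}
The kernels on the right are bounded, so this side is continuous on $[0,T)$. Apply the
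time-integrated identity to $\chi(x/n)\varphi(x)$, with a smooth cutoff $\chi$, and let
$n\to\infty$. By dominated convergence, \eqref{weak} remains true when $\varphi$ is a
Gaussian or $\varphi\equiv1$. In particular, $\int u(x,t)\dd x=M$.

Finally, we note two properties of $h$:
\begin{equation}\label{h}
h(s)>\E^{-s}\quad(s>0),\qquad\quad h(\kappa s)\ge h(s)-(\kappa-1)\quad(s\ge0,\ \kappa\ge1).
\end{equation}
The first holds because
$1/h(s)=1+\frac{s^2}2+\frac s2\sqrt{s^2+2}\le1+\frac{s^2}2+s\big(1+\frac{s^2}6\big)<\E^s$,
and the second because $1-h(\kappa s)\le\kappa(1-h(s))$.

\section{Blowup of solutions}

For $L>0$ let $\varphi(x)=\E^{-|x|^2/L^2}$. The first lemma bounds the two expressions
involving $\varphi$ in \eqref{weak}.

\begin{lemma}\label{weight}
We have $(-\Delta)^{\alpha/2}\varphi\le(2/L)^\alpha$, and for all $x\ne y$
\begin{equation}\label{Q}
Q(x,y):=-\frac{L^2}{2}\,\frac{(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^2}
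\ge3\varphi(x)\varphi(y)-2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gauss} and H\"older's inequality,
$(-\Delta)^{\alpha/2}\varphi\le\int|\xi|^\alpha q_L\dd\xi\le(2/L)^\alpha$.
Next, with $e=(x-y)/|x-y|$, the number $Q(x,y)$ is the mean over $z\in[x,y]$ of
\[
-\frac{L^2}2\,\partial_e^2\varphi(z)=\Big(1-\frac{2(z\cdot e)^2}{L^2}\Big)\varphi(z)
\ge3\varphi(z)-2,
\]
where we used $a\E^{-a}\le1-\E^{-a}$ for $a=|z|^2/L^2$. On this segment
$|z|^2\le|x|^2+|y|^2$, that is, $\varphi(z)\ge\varphi(x)\varphi(y)$.
\end{proof}

The second lemma measures how much attraction is lost through consumption.

\begin{lemma}\label{kernel}
If $\mu$ is a probability measure on $\R^2$ with $\int|x|^2\dd\mu\le\rho^2$, $\rho>0$, then
\[
\iint g(x-y)\dd\mu(x)\dd\mu(y)\ge h(\sqrt\gamma\rho).
\]
\end{lemma}

\begin{proof}
For $\gamma=0$ both sides equal $1$, so let $\gamma>0$. The function
\[
|\hat\mu(\xi)|^2=\iint\cos\big(\xi\cdot(x-y)\big)\dd\mu(x)\dd\mu(y)
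\]
is nonnegative. Since $\cos a\ge1-a^2/2$, its mean over the circle $|\xi|^2=\gamma\tau$ is
also at least
\[
1-\frac{\gamma\tau}4\iint|x-y|^2\dd\mu(x)\dd\mu(y)\ge1-b\tau,\qquad b=\frac{\gamma\rho^2}2.
\]
Hence, by \eqref{g}, an integration by parts and the Schwarz inequality,
\[
\iint g(x-y)\dd\mu\dd\mu\ge\int_0^{1/b}\frac{1-b\tau}{(1+\tau)^2}\dd\tau
=1-b\int_0^{1/b}\frac{{\rm d}\tau}{1+\tau}\ge1-\sqrt{\frac b{1+b}}.
\]
The last expression equals $h(\sqrt\gamma\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
We may take $x_0=0$. Define the moment $w(t)\in(0,M)$ and a radius $\rho(t)>0$ by
\[
w(t)=\int\varphi(x)u(x,t)\dd x=M\E^{-\rho(t)^2/L^2}.
\]
Jensen's inequality for the probability measure ${\rm d}\mu=w^{-1}\varphi u\dd x$ gives
\[
\int|x|^2\dd\mu=L^2\int\log\frac1\varphi\dd\mu\le L^2\log\frac Mw=\rho^2.
\]
By \eqref{Q} and $0\le g\le1$ we have
\[
g(x-y)Q(x,y)\ge g(x-y)\varphi(x)\varphi(y)-2\big(1-\varphi(x)\varphi(y)\big).
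\]
We integrate this against $u(x)u(y)$ and use Lemma \ref{kernel}, then $h\le1$ and
$1-w^2/M^2\le2\rho^2/L^2$:
\[
\iint g(x-y)Q(x,y)u(x)u(y)\dd x\dd y\ge w^2h(\sqrt\gamma\rho)-2(M^2-w^2)
\ge M^2\Big(h(\sqrt\gamma\rho)-\frac{6\rho^2}{L^2}\Big).
\]
Together with \eqref{weak} and the first bound of Lemma \ref{weight}, this yields
\begin{equation}\label{main}
w'\ge\frac{M^2}{2\pi L^2}\,D(\rho),\qquad
D(\rho)=h(\sqrt\gamma\rho)-\frac{6\rho^2}{L^2}-\frac{8\pi}M\Big(\frac L2\Big)^{2-\alpha}.
\end{equation}

Now $D(\rho)$ increases with $w$. Thus, if $D_0:=D(\rho(0))>0$, then $w$ never falls below
$w(0)$, and $w'\ge M^2D_0/(2\pi L^2)$ on $[0,T)$. Since $w<M$, this forces $T<\infty$.
It remains to choose $L$ so that $D_0>0$.

\smallskip
{\it Case (i).} As $L\to\infty$ we have $w(0)\to M$, and so
\[
D_0=1-6\log\frac M{w(0)}-\frac{8\pi}M\longrightarrow1-\frac{8\pi}M>0.
\]

{\it Cases (ii) and (iii).} Suppose that $\eta\in(0,1]$ satisfies
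\begin{equation}\label{tail}
M-m\le\eta^2m/24,
\end{equation}
and take $L^2=12R^2/\eta$. From $w(0)\ge m\E^{-R^2/L^2}$ we get
\[
\rho(0)^2\le R^2+L^2\log(M/m)\le(1+\eta/2)R^2.
\]
Therefore $6\rho(0)^2/L^2\le3\eta/4$. Also $\rho(0)\le(1+\eta/4)R$, so that
$h(\sqrt\gamma\rho(0))\ge h(\sqrt\gamma R)-\eta/4$ by \eqref{h}. Hence
\begin{equation}\label{D0}
D_0\ge h(\sqrt\gamma R)-\eta-\frac{8\pi}m\Big(\frac{3R^2}\eta\Big)^{1-\alpha/2}.
\end{equation}

In case (ii) let $\eta=h(\sqrt\gamma R)-\E^{-\sqrt\gamma R}$. Then \eqref{tail} holds since
$\nu=\eta^2$ and $m>8\pi>24$, and \eqref{D0} reads $D_0\ge\E^{-\sqrt\gamma R}-8\pi/m>0$.

In case (iii) let $\eta=h(\sqrt\gamma R)/2$. The assumption $R^{\alpha-2}m>C$ says that
$\eta^2m/24>\pi R^{2-\alpha}=\nu$. So \eqref{tail} holds, and \eqref{D0} gives
$D_0\ge\eta-24\pi R^{2-\alpha}/(\eta m)>0$.
\end{proof}

\begin{remark}
Let $\alpha=2$, $M>8\pi$, and suppose that $V=M^{-1}\int|x-x_0|^2u_0\dd x$ is finite. Then
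$\rho(0)^2\to V$ as $L\to\infty$, and \eqref{main} implies blowup whenever
$h(\sqrt{\gamma V})>8\pi/M$, that is,
\[
\gamma V<\frac{(M-8\pi)^2}{8\pi(M-4\pi)}.
\]
This bound grows linearly in $M$. The one in \cite{MP}, which comes from the convexity of
$g$ as a function of $|x|^2$, is better for $M$ close to $8\pi$ but grows like
$\frac12(\log M)^2$.
\end{remark}

\section{Global existence of large mass solutions}

In this section $C$ denotes constants independent of $\gamma$ and $t$. We use two classical
facts. The first is the heat semigroup estimate
\begin{equation}\label{heat}
\|\nabla^k\E^{t\Delta}f\|_p\le Ct^{-k/2+1/p-1/r}\|f\|_r,\qquad k=0,1,\quad
1\le r\le p\le\infty.
\end{equation}
The second is the Hardy--Littlewood--Sobolev inequality
$\||x|^{-1}*f\|_q\le C\|f\|_\sigma$ for $1<\sigma<2$ and $1/q=1/\sigma-1/2$
\cite[Ch.~V]{S}. A mild solution is a solution of $u=U+B(u,u)$, where
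\[
U(t)=\E^{t\Delta}u_0,\qquad
B(a,b)(t)=-\int_0^t\nabla\E^{(t-s)\Delta}\cdot\big(a(s)\,\nabla K_\gamma*b(s)\big)\dd s.
\]
As in \cite{BCKZ}, we work with time-weighted norms of Kato type. The difference is that we
solve for $u-U$, which is small for all times once $\gamma$ is large. No local solution has
to be continued, and no decay rate has to be improved afterwards.

\begin{proof}[Proof of Theorem \ref{ex}]
{\it Step 1. Bilinear estimates.}
Let $\mathcal E$ be the Banach space of continuous maps $z:(0,\infty)\to L^{4/3}$ with
\[
\xn z\xn=\sup_{t>0}t^{1/4}\|z(t)\|_{4/3}<\infty,\qquad
\lim_{t\to0}t^{1/4}\|z(t)\|_{4/3}=0.
\]
By \eqref{heat} and the density of $L^1\cap L^{4/3}$ in $L^1$, we have $U\in\mathcal E$.

Formula \eqref{K} shows that $|\nabla K_\gamma(x)|\le|x|^{-1}$ and
$\|\nabla K_\gamma\|_1=C\gamma^{-1/2}$. The Hardy--Littlewood--Sobolev and Young
inequalities thus give
\begin{equation}\label{flux}
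\begin{split}
\|a\,\nabla K_\gamma*b\|_1+\|b\,\nabla K_\gamma*a\|_1
&\le2\iint|\nabla K_\gamma(x-y)|\,|a(x)|\,|b(y)|\dd x\dd y\\
&\le C\min\big\{\|a\|_{4/3},\,\gamma^{-1/2}\|a\|_4\big\}\,\|b\|_{4/3}.
\end{split}
\end{equation}
For $a,b\in\mathcal E$ and $1\le p<2$, it follows from \eqref{heat} that
\begin{equation}\label{Bp}
t^{1-1/p}\|B(a,b)(t)\|_p\le C\int_0^1(1-\theta)^{1/p-3/2}\theta^{-1/2}
\Big[s^{1/2}\|a(s)\,\nabla K_\gamma*b(s)\|_1\Big]_{s=t\theta}\dd\theta.
\end{equation}
By \eqref{flux}, the bracket is at most $C\xn a\xn\,\xn b\xn$ and tends to $0$ with $s$.
So the left-hand side is bounded and tends to $0$ with $t$. The same substitution
$s=t\theta$ and dominated convergence show that $B(a,b)$ is continuous from $(0,\infty)$ to
$L^p$. Taking $p=4/3$, and using $\|U(s)\|_4\le Cs^{-3/4}\|u_0\|_1$ in \eqref{flux}, we
obtain
\[
\xn B(a,b)\xn\le C_0\xn a\xn\,\xn b\xn,\qquad
\xn B(U,b)\xn+\xn B(b,U)\xn\le C_0\varepsilon_\gamma\xn b\xn,
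\]
where $C_0$ is an absolute constant and
\[
\varepsilon_\gamma=\sup_{s>0}\,
\min\big\{s^{1/4}\|U(s)\|_{4/3},\ (\gamma s)^{-1/2}\|u_0\|_1\big\}.
\]
Using the first entry for $s\le\gamma^{-1/2}$ and the second otherwise, we see that
$\varepsilon_\gamma\to0$ as $\gamma\to\infty$.

\smallskip
{\it Step 2. Existence.}
On the ball $\xn z\xn\le\delta:=1/(4C_0)$, the map $z\mapsto B(U+z,U+z)$ is bounded by
$C_0\varepsilon_\gamma(\xn U\xn+\delta)+\delta/4$ and has Lipschitz constant at most
$C_0\varepsilon_\gamma+1/2$. For all large $\gamma$ it is therefore a contraction of this
ball. Its fixed point $z$ gives a global mild solution $u=U+z\in\mathcal E$. By Step 1,
$u\in\mathcal C([0,\infty);L^1)$ and \eqref{decay} holds for $1\le p<2$.

\smallskip
{\it Step 3. Decay and regularity.}
For $p\ge2$ put $\sigma=4p/(2p+1)<2$ and $r=2p/(p+1)$. By the H\"older and
Hardy--Littlewood--Sobolev inequalities and Step 2,
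\[
\|u(s)\,\nabla K_\gamma*u(s)\|_r\le C\|u(s)\|_\sigma^2\le Cs^{1/(2p)-1}.
\]
Hence \eqref{heat} gives
\[
\|B(u,u)(t)\|_p\le C\int_0^t(t-s)^{1/(2p)-1}s^{1/(2p)-1}\dd s=Ct^{1/p-1},
\]
which completes the proof of \eqref{decay}. Since $\nabla K_\gamma\in L^{4/3}$, the drift
$\nabla v$ is bounded for $t\ge t_0>0$. Standard linear parabolic theory \cite{LSU} now shows
that $u$ is bounded and H\"older continuous away from $t=0$. Then so are $\nabla v$ and
$\Delta v=\gamma v-u$, and the solution is classical by the Schauder estimates.
\end{proof}

\end{document}
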